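\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\def\soft{{\rm soft}}
\def\stiff{{\rm stiff}}
\def\eff{{\rm eff}}
\def\hm{{\rm hom}}
\def\e{\varepsilon}
\def\G{\mathbb G}
\def\P{\mathcal P}
\def\I{{\rm i}}
\def\E{{\rm e}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Eigenmodes of critical-contrast graphs via harmonic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Periodic composites whose contrast is tuned to the period $\e$ behave as time-dispersive media. For metric graphs, Cherednichenko, Ershova and Kiselev expressed this as follows: up to an error $O(\e),$ uniform in the quasimomentum, the eigenmodes are those of a problem on the soft component with frequency-dependent boundary conditions. We give a short proof of their theorem, which uses neither boundary triples nor asymptotic expansions. It rests on the fact that a plane wave in the harmonic coordinate of the stiff component splits off from the stiff energy exactly. Green's identity then yields the result, and improves the eigenvalue error for general graphs to $O(\e^2).$
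\end{abstract}

\section{Introduction}

\subsection{Physics context and motivation}
Consider an $\e$-periodic medium made of a ``stiff'' material with coefficient of order one and a ``soft'' material with coefficient $\e^2.$ The soft parts resonate at frequencies of order one, so that the effective medium has spectral gaps and frequency-dependent parameters, see \cite{HL,Zhikov}. Periodic metric graphs, which model thin networks, allow one to compute this effect explicitly.

For graphs periodic in one direction, the basic result is \cite[Theorem 6.4]{CEK}. It states that the eigenvalues and eigenfunctions of the Floquet fibres are $O(\e)$-close, uniformly in the quasimomentum, to those of an effective problem on the soft component. The stiff component enters this problem only through a boundary condition, which is linear in the spectral parameter. The aim of the present paper is an elementary, self-contained proof of that theorem.

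\subsection{Earlier approaches and the basis for the present one}
The argument of \cite{CEK}, which follows \cite{CK}, encodes the problem in the $M$-matrix of a boundary triple. The stiff part of this matrix is expanded in $\e.$ Its least eigenvalue is then expanded in the quasimomentum, by means of three correctors and a remainder estimate, and the other eigenvalues are bounded below. In \cite{CEKN} this analysis is combined with the Kre\u\i n formula to give norm-resolvent estimates. For the example of our Section \ref{sec:example} these are of order $\e^2,$ see also \cite{CEN}. The recent works \cite{CS,CW} on related structures rely on Dirichlet-to-Neumann maps as well.

A second, variational, approach is developed in \cite{CC} and, in abstract form, in \cite{CKS}. It constructs a hierarchy of approximations near the quasimomentum at which the stiff form degenerates, and gives errors of order $\e.$ Periodic graphs are listed in \cite{CKS} among the problems that fit the scheme, although they are not treated there.

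In both approaches, much of the work lies in the perturbation analysis of the stiff component at small quasimomentum $\tau.$ We replace it by an identity. If $h$ is the harmonic coordinate on the stiff component and $a^2$ is the stiffness, then $p=\exp(\I\tau h)$ satisfies
\[
-(a^2p')'=\tau^2a^2(h')^2p
\]
together with the Kirchhoff conditions, for every $\tau.$ Hence the stiff energy splits exactly into the effective energy of a multiple of $p$ and a uniformly coercive remainder. When the original and effective problems are compared through Green's identity, the large terms cancel. All quasimomenta are treated at once, and no frequencies have to be excluded.

Several of the ingredients are known. Harmonic coordinates are classical in homogenisation \cite{Kozlov}. Harmonic forms were used in \cite{KS} to compute the curvature of the first band of a periodic graph; see also \cite{KorSab} on this quantity. Poincar\'e inequalities uniform in the quasimomentum underlie \cite{CC,CD,CKS}. The realisation of the effective problem as a self-adjoint operator in a space with one additional dimension is taken from \cite{CEK,CEKN}, and comparing two resolvents by Green's identity is a standard device. Our contribution is to use the plane wave in place of the expansions.

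\subsection{Scope of the result}
The main result is Theorem \ref{thm:main}. Its whole proof consists of Section \ref{sec:main} and the short Appendices A and B. Beyond integration by parts, it uses only the spectral theorem and the min-max principle.

The rest of the paper concerns two points that are left implicit in \cite{CEK}. First, the effective problem presupposes a connectivity property of the stiff component. In Appendix C we show that the statement can fail without it, and we prove the appropriate version for all remaining graphs. Second, when eigenvalues nearly coincide, eigenfunctions have to be compared in clusters. Appendix D shows that this cannot be avoided in general. For the example treated in \cite{CEK}, we prove in Section \ref{sec:example} that the $O(\e)$ estimate holds for individual eigenfunctions.

\section{Periodic-graph setup and the fibre operators}
\label{sec:setup}

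Let $\G_\infty$ be a connected metric graph, invariant under a translation $x\mapsto x+\ell,$ whose quotient $\widehat\G$ by this translation is finite and compact. We work after the unitary rescaling $u\mapsto\sqrt\e\,u(\e\,\cdot),$ so that the edge lengths do not depend on $\e\in(0,1).$ The edges of $\widehat\G$ form two non-empty subgraphs $\G^\stiff$ and $\G^\soft.$ Their common vertices form the interface $\partial\G.$ We denote by $m$ the number of these vertices and by $L$ the total length of $\G^\stiff.$

Before the rescaling, the coefficient of the operator is $\e^2$ on the soft edges and $a^2$ on the stiff ones. Here $a$ is periodic and measurable, $0<a_-\le a\le a_+,$ and $a$ may depend on $\e.$ Constants $C$ depend only on the graph and on $a_\pm.$ Except in Appendix C, we assume the following.

\medskip
\noindent{\bf (H)} {\it The graph $\G^\stiff$ is connected, and its lift $\G^\stiff_\infty\subset\G_\infty$ either is connected or has only bounded components.}
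\medskip

Fix $t\in[-\pi/\e,\pi/\e)$ and set $\tau=\e t.$ Unless stated otherwise, functions are quasiperiodic: $u(x+\ell)=\E^{\I\tau}u(x).$ Products $u\overline v$ are then functions on $\widehat\G,$ and all integrals are taken over $\widehat\G$ or its subgraphs. Let $H$ be the resulting $L^2$ space, with inner product $\langle\cdot,\cdot\rangle=\langle\cdot,\cdot\rangle_\soft+\langle\cdot,\cdot\rangle_\stiff.$ We write $W^{1,2}_\tau$ for the spaces of continuous quasiperiodic functions with square-integrable derivative, and put
\[
\langle\xi,\eta\rangle_\partial:=\sum_{V\in\partial\G}\xi(V)\overline{\eta(V)},\qquad
s(u,v):=\int_{\G^\stiff}a^2u'\,\overline{v'},\qquad s[u]:=s(u,u).
\]
The fibre operator $A=A^\e_t$ is the non-negative self-adjoint operator in $H,$ with compact resolvent, defined by the form
\[
\e^{-2}s(u,v)+\langle u',v'\rangle_\soft,\qquad u,v\in W^{1,2}_\tau(\widehat\G).
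\]
It differs from the operator $A^\e_t$ of \cite[Section 3]{CEK} by the rescaling and by the unimodular factor of the Gelfand transform. Neither of these affects eigenvalues or $L^2$ distances.

Let $\mathcal D$ consist of the functions in $W^{1,2}_\tau(\G^\soft)$ that belong to $W^{2,2}$ on each edge and satisfy the Kirchhoff condition at the vertices outside $\partial\G.$ For $u\in\mathcal D,$ let $\Gamma_0u$ be its trace on $\partial\G.$ Let $(\Gamma_1u)(V),$ $V\in\partial\G,$ be the sum of its derivatives at $V$ along the soft edges, directed away from $V.$ Integration by parts and the one-dimensional Sobolev inequality give
\begin{gather}
\langle -u'',v\rangle_\soft=\langle u',v'\rangle_\soft+\langle\Gamma_1u,v\rangle_\partial,\qquad v\in W^{1,2}_\tau(\G^\soft),\label{green}\\
|\Gamma_0u|+|\Gamma_1u|\le C\bigl(\|u\|_\soft+\|u''\|_\soft\bigr).\label{trace}
\end{gather}
If $u\in\dom A,$ then its soft part lies in $\mathcal D,$ and $Au=-u''$ on $\G^\soft.$ By \eqref{green}, what remains of the weak formulation is
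\begin{equation}
\e^{-2}s(u,v)=\langle Au,v\rangle_\stiff+\langle\Gamma_1u,v\rangle_\partial,\qquad v\in W^{1,2}_\tau(\G^\stiff).
\label{stiff}
\end{equation}

\section{The effective problem on the soft component}
\label{sec:effective}

For interface data $\xi,$ let $\Pi\xi$ be the harmonic extension of $\xi$ to the stiff component, that is, the minimiser of $s$ with these data. Define matrices $B_0,$ $B_1$ by
\[
\langle B_0\xi,\eta\rangle_\partial=s(\Pi\xi,\Pi\eta),\qquad \langle B_1\xi,\eta\rangle_\partial=-\langle\Pi\xi,\Pi\eta\rangle_\stiff.
\]
These are the matrices of \cite[Section 6]{CEK}. Indeed, for small $\zeta$ let $v_\zeta=\Pi\xi+O(\zeta)$ solve $-(a^2v')'=\zeta v$ with data $\xi.$ The stiff Dirichlet-to-Neumann map $\Lambda(\zeta)$ then satisfies
\begin{equation}
\langle\Lambda(\zeta)\xi,\eta\rangle_\partial=s(v_\zeta,\Pi\eta)-\zeta\langle v_\zeta,\Pi\eta\rangle_\stiff=\langle(B_0+\zeta B_1)\xi,\eta\rangle_\partial+O(\zeta^2).
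\label{DtN}
\end{equation}
This formula serves to match the notation and plays no part in the proof of Theorem \ref{thm:main}.

Let $\mu^{(\tau)}$ be the least eigenvalue of $B_0,$ and let $\psi$ be a corresponding unit eigenvector. If $\mu^{(\tau)}$ is multiple, any choice will do. Denote by $\P$ the orthogonal projection onto $\psi,$ and set $\P_\bot=1-\P.$ The number $\gamma$ is defined by $\mu^{(\tau)}=\gamma\tau^2+O(\tau^4),$ a formula that we prove in Lemma \ref{lem:steklov}. The term $\P B_1^{(0)}\P$ of \cite{CEK} is obtained by freezing the scalar $\langle B_1\psi,\psi\rangle_\partial$ at $\tau=0.$ There $\Pi\psi$ is a constant of modulus $m^{-1/2},$ so this term is $-(L/m)\P.$ The effective problem of \cite[Theorem 6.4]{CEK} is therefore to find $z$ and a non-zero $w\in\mathcal D$ such that
\begin{equation}
-w''=zw,\qquad \P_\bot\Gamma_0w=0,\qquad \P\Gamma_1w=\Bigl(\gamma t^2-\frac Lm z\Bigr)\P\Gamma_0w.
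\label{effective}
\end{equation}
The associated effective eigenfunction $u_\eff$ equals $w$ on $\G^\soft$ and $\Pi\Gamma_0w$ on $\G^\stiff.$

Put $\phi:=\sqrt m\,\Pi\psi.$ By construction, $\phi$ minimises $s[v]$ subject to $\langle v,v\rangle_\partial=m,$ and $s[\phi]=m\mu^{(\tau)}.$

\section{Plane-wave decomposition and the eigenvector asymptotics}
\label{sec:main}

\subsection{The stiff component}
Among the real, continuous, edgewise $W^{1,2}$ functions on $\G^\stiff_\infty$ satisfying $h(x+\ell)=h(x)+1,$ choose one that minimises $\int_{\G^\stiff}a^2(h')^2.$ This is the harmonic coordinate. Denote the minimum by $\sigma^2.$ Comparison with a fixed function gives $\sigma\le C,$ and the Euler--Lagrange equation reads
\begin{equation}
\int_{\G^\stiff}a^2h'\eta'=0\qquad\text{for all periodic }\eta\in W^{1,2}(\G^\stiff).
\label{harmonic}
\end{equation}
If the components of $\G^\stiff_\infty$ are bounded, then $h$ is constant on each of them and $\sigma=0.$ Otherwise $\sigma>0.$

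Let $\nu$ be a probability measure on $\G^\stiff$ with $\sigma^2d\nu=a^2(h')^2dx;$ if $\sigma=0,$ take the normalised length. Set
\[
p:=\E^{\I\tau h}\in W^{1,2}_\tau(\G^\stiff),\qquad c(v):=\int_{\G^\stiff}v\,\overline p\,d\nu.
\]
Note that $|p|=1$ and $c(p)=1.$ We fix the phase of $\psi$ so that $c(\phi)\ge0.$ The following two lemmas are proved in Appendices A and B.

\begin{lemma}
\label{lem:split}
Write $v\in W^{1,2}_\tau(\G^\stiff)$ as $v=c(v)p+r.$ Then
\[
s(v,p)=\sigma^2\tau^2c(v),\qquad s(r,p)=0,\qquad \|r\|_\infty^2\le Cs[r].
\]
\end{lemma}

\begin{lemma}
\label{lem:steklov}
One has $\|\phi-p\|_\infty\le C\sigma^2\tau^2$ and $0\le\sigma^2\tau^2-m\mu^{(\tau)}\le C\tau^4.$ In particular, $\gamma=\sigma^2/m.$
\end{lemma}

\subsection{The effective operator}
Let $H_\hm\subset H$ consist of the functions $w$ whose stiff part is a multiple $bp$ of the plane wave, and let $Q$ be the orthogonal projection onto $H_\hm.$ Consider in $H_\hm$ the form
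\[
\|w'\|_\soft^2+\sigma^2t^2|b|^2,\qquad w|_{\G^\soft}\in W^{1,2}_\tau(\G^\soft),\quad \Gamma_0w=b\phi|_{\partial\G},
\]
where $\Gamma_0$ is the trace from the soft side. This form is closed and densely defined, and its domain is compactly embedded. Let $A_\hm$ be its operator. By \eqref{green}, the domain of $A_\hm$ consists of those $w$ in the form domain whose soft part lies in $\mathcal D.$ One has $A_\hm w=-w''$ on $\G^\soft,$ and the stiff part of $A_\hm w$ is determined by
\begin{equation}
\sigma^2t^2b=\langle A_\hm w,p\rangle_\stiff+\langle\Gamma_1w,\phi\rangle_\partial.
\label{beq}
\end{equation}
Since $\|p\|_\stiff^2=L$ and $\gamma=\sigma^2/m,$ the equation $A_\hm w=zw$ is precisely \eqref{effective}. The function $u_\eff$ is $Jw,$ where the linear map $J$ replaces the stiff part $bp$ by $b\phi.$ Lemma \ref{lem:steklov}, \eqref{beq} and \eqref{trace} give, for all $w\in\dom A_\hm,$
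\begin{equation}
\|Jw-w\|\le C|b|\,\|\phi-p\|_\infty\le C\e^2\sigma^2t^2|b|\le C\e^2\bigl(\|w\|+\|A_\hm w\|\bigr).
\label{J}
\end{equation}

\subsection{Comparison of the two problems}
Set $R:=(A+1)^{-1}$ and $R_\hm:=(A_\hm+1)^{-1}Q.$ Both are compact non-negative operators in $H.$ Take unit vectors $f,g\in H,$ and put $u=Rf,$ $w=R_\hm g.$ Then $u,$ $Au,$ $w,$ $A_\hm w$ have norms at most one, so $|\Gamma_1u|+|\Gamma_1w|\le C$ by \eqref{trace}. On the stiff component write
\[
u=cp+r,\qquad w=bp,\qquad c:=c(u),
\]
and extend $r$ by zero to the soft component.

We test \eqref{stiff} with $r$ and with $p,$ using Lemma \ref{lem:split}. The first choice gives $\|r\|_\infty^2\le Cs[r]=Cs(u,r)\le C\e^2\|r\|_\infty.$ The second gives
\begin{equation}
\sigma^2t^2c=\langle Au,p\rangle_\stiff+\langle\Gamma_1u,p\rangle_\partial.
\label{ceq}
\end{equation}
The right-hand sides of \eqref{beq} and \eqref{ceq} are bounded. In view of Lemma \ref{lem:steklov}, we conclude that
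\begin{equation}
\|r\|_\infty+\bigl(|b|+|c|\bigr)\|\phi-p\|_\infty\le C\e^2.
\label{small}
\end{equation}

Now $u-r\in H_\hm,$ $Qg=w+A_\hm w$ and $f=u+Au.$ Hence
\[
\langle(R-R_\hm)f,g\rangle=\langle u,g\rangle-\langle f,w\rangle=\langle r,g-w\rangle+\bigl\{\langle u-r,A_\hm w\rangle-\langle Au,w\rangle\bigr\}.
\]
By \eqref{green}, the soft edges contribute to the braces the amount
\[
\langle cp+r,\Gamma_1w\rangle_\partial-\langle\Gamma_1u,b\phi\rangle_\partial.
\]
By \eqref{beq} and \eqref{ceq}, the stiff edges contribute
\[
\langle cp,A_\hm w\rangle_\stiff-\langle Au,bp\rangle_\stiff=\langle\Gamma_1u,bp\rangle_\partial-\langle c\phi,\Gamma_1w\rangle_\partial,
\]
because the two terms $\sigma^2t^2c\overline b$ cancel. Adding up, we find
\begin{equation}
\langle(R-R_\hm)f,g\rangle=\langle r,g-w\rangle+\langle r+c(p-\phi),\Gamma_1w\rangle_\partial+\langle\Gamma_1u,b(p-\phi)\rangle_\partial.
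\label{identity}
\end{equation}
Each term on the right is $O(\e^2)$ by \eqref{small}. Thus, for all $\e$ and $t,$
\begin{equation}
\|R-R_\hm\|\le C\e^2.
\label{resolvent}
\end{equation}

It remains to read off the spectral consequences.

\begin{theorem}
\label{thm:main}
Assume {\rm(H)}. Let $z_1^\e\le z_2^\e\le\dots$ and $z_1\le z_2\le\dots$ be the eigenvalues of $A^\e_t$ and of the problem \eqref{effective}, respectively, repeated according to multiplicity. For each $j$ there is a constant $C_j$ such that the following hold for all $\e\in(0,1),$ $t\in[-\pi/\e,\pi/\e)$ and $\delta\in(0,1].$
\begin{enumerate}
\item[(i)] $|z_j^\e-z_j|\le C_j\e^2.$
\item[(ii)] Each normalised eigenfunction $u_\e$ of $A^\e_t$ for $z_j^\e$ is within $L^2$ distance $C_j\e^2/\delta$ of the span of the functions $u_\eff$ with eigenvalues in $(z_j-\delta,z_j+\delta).$
\item[(iii)] Each normalised $u_\eff$ for $z_j$ is within $L^2$ distance $C_j\e^2/\delta$ of the span of the eigenfunctions of $A^\e_t$ with eigenvalues in $(z_j^\e-\delta,z_j^\e+\delta).$
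\end{enumerate}
In particular, taking $\delta=\e,$ the eigenvalues and eigenfunctions of the two problems are $O(\e)$-close, uniformly in $t.$
\end{theorem}

\begin{proof}
Functions in $W^{1,2}_0(e),$ where $e$ is a fixed soft edge, belong to both form domains. Hence $z_j^\e,z_j\le Cj^2$ by the min-max principle. The same principle, applied to $R$ and $R_\hm,$ gives
\[
\bigl|(1+z_j^\e)^{-1}-(1+z_j)^{-1}\bigr|\le\|R-R_\hm\|\le C\e^2,
\]
and (i) follows.

Put $\rho=(1+z_j)^{-1}.$ The last estimate and \eqref{resolvent} imply $\|(R_\hm-\rho)u_\e\|\le C\e^2.$ Let $w$ be the orthogonal projection of $u_\e$ onto the span of the eigenvectors of $A_\hm$ with eigenvalues in $(z_j-\delta,z_j+\delta).$ On the orthogonal complement of this span in $H,$ the spectrum of $R_\hm$ is at distance at least $\delta\rho^2/2$ from $\rho.$ Therefore $\|u_\e-w\|\le C_j\e^2/\delta.$ Since $\|w\|\le1$ and $\|A_\hm w\|\le z_j+1,$ the bound \eqref{J} allows us to replace $w$ by $Jw.$ This proves (ii).

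For (iii), write $u_\eff=Jw.$ Then $\|w\|\le C_j$ by \eqref{trace}, and so $\|u_\eff-w\|\le C_j\e^2$ by \eqref{J}. Now apply the previous argument to $w,$ with the roles of $R$ and $R_\hm$ interchanged.
\end{proof}

\begin{remark}
If no other effective eigenvalue lies within $\delta$ of $z_j,$ then the approximant in {\rm(ii)} is a single effective eigenfunction, and the error is $O(\e^2)$ for fixed $\delta.$ Also, decoupling all edges by Neumann conditions shows that $z_j^\e\to\infty$ as $j\to\infty,$ uniformly in $\e$ and $t.$ So one constant serves for all eigenvalues $z_j^\e$ in a given bounded set.
\end{remark}

\section{Eigenvalue and eigenvector asymptotics in the three-edge example}
\label{sec:example}

In the example of \cite[Section 5]{CEK}, a stiff edge $e_3$ and a soft edge $e_2$ join $V_1$ to $V_2,$ and a stiff edge $e_1$ joins $V_2$ to $V_1+\ell.$ The edge $e_i$ has length $l_i,$ and the stiff weights $a_1,$ $a_3$ are constant. With $\kappa_i=a_i^2/l_i,$ one has $m=2,$ $L=l_1+l_3,$ $\sigma^2=(\kappa_1^{-1}+\kappa_3^{-1})^{-1},$ and
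\[
\langle B_0\xi,\xi\rangle_\partial=\kappa_3|\xi_2-\xi_1|^2+\kappa_1|\E^{\I\tau}\xi_1-\xi_2|^2.
\]
Hence $\psi$ is proportional to $(1,\omega)^\top,$ where $\omega=(\kappa_3+\kappa_1\E^{\I\tau})/|\kappa_3+\kappa_1\E^{\I\tau}|.$ If the denominator vanishes, we take any unimodular $\omega.$ The problem \eqref{effective} becomes
\begin{equation}
-w''=zw,\qquad w(l_2)=\omega w(0),\qquad w'(0)-\overline\omega\,w'(l_2)=(\sigma^2t^2-Lz)w(0).
\label{example}
\end{equation}
After the substitution $w=\E^{\I\tau x}u,$ this is the problem found in \cite[Section 7]{CEK}.

\begin{lemma}
\label{lem:gap}
For each $K>0$ there is $c_K\in(0,1)$ such that, for all sufficiently small $\e$ and all $t,$ the eigenvalues of \eqref{example} in $[0,K]$ are simple and at least $c_K\e$ apart.
\end{lemma}

\begin{proof}
Here constants may depend on $K.$ Let $w,$ $\widetilde w$ be orthonormal eigenvectors of $A_\hm$ with eigenvalues $z,\widetilde z\in[0,K].$ We may assume that $\delta:=|z-\widetilde z|\le\e.$ Let $y=(w(0),w'(0))^\top,$ and define $\widetilde y$ likewise. For solutions of $-w''=zw,$ the squared norm $\|w\|_\soft^2+L|w(0)|^2$ is a positive definite form in $y,$ smooth in $z$ and independent of $\e$ and $t.$ The vectors $y,$ $\widetilde y$ are orthonormal for this form up to $O(\delta).$ So for small $\e$ the matrix with columns $y,$ $\widetilde y$ and its inverse are uniformly bounded.

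With $k=\sqrt z,$ the boundary conditions in \eqref{example} read $N(z)y=0,$ where
\[
N(z)=\begin{pmatrix}\cos kl_2-\omega&k^{-1}\sin kl_2\\[0.3em]
\omega(\sigma^2t^2-Lz)-k\sin kl_2&\cos kl_2-\omega\end{pmatrix}.
\]
The derivative $N'(z)$ is bounded uniformly in $t.$ Hence $N(z)\widetilde y=O(\delta),$ and so $N(z)=O(\delta).$ The upper right entry shows that $z$ is bounded away from zero and that $k\sin kl_2=O(\delta).$ The lower left entry then gives $\sigma^2t^2=Lz+O(\delta),$ so $|t|$ lies between two positive constants. Finally, the diagonal entries give
\[
C\delta\ge|\Im\omega|\ge\frac{\kappa_1|\sin\e t|}{\kappa_1+\kappa_3}\ge C^{-1}\e.\qedhere
\]
\end{proof}

Choose $K$ larger than $1+\sup_{\e,t}z_j$ and apply Theorem \ref{thm:main} with $\delta=c_K\e.$ It follows that in this example each eigenfunction $u_\e$ is $O(\e)$-close to a single effective eigenfunction, uniformly in $t,$ while the eigenvalues are $O(\e^2)$-close.

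\section*{Appendix A: Proof of Lemma \ref{lem:split}}

All integrals here are over $\G^\stiff.$ The function $\eta=v\overline p$ is periodic, and $v'\overline p=\eta'+\I\tau h'\eta.$ By \eqref{harmonic},
\[
s(v,p)=-\I\tau\int a^2h'\,v'\overline p=-\I\tau\int a^2h'\eta'+\tau^2\int a^2(h')^2\eta=\sigma^2\tau^2c(v).
\]
As $c(r)=0,$ this also gives $s(r,p)=0.$

The function $r\overline p$ has zero $\nu$-mean on the connected graph $\G^\stiff,$ and therefore
\[
\|r\|_\infty\le\int|(r\overline p)'|\le\int|r'|+|\tau|\,\|r\|_\infty\int|h'|.
\]
If $\G^\stiff_\infty$ has bounded components, the last term vanishes. Otherwise a fixed stiff path joins a vertex $x_0$ to $x_0+\ell,$ and integration along it gives $|\E^{\I\tau}-1|\,|r(x_0)|\le C\int|r'|.$ Since $|\tau|\le\frac\pi2|\E^{\I\tau}-1|$ and $\|r\|_\infty\le|r(x_0)|+\int|r'|,$ we obtain $|\tau|\,\|r\|_\infty\le C\int|r'|.$ In both cases $\|r\|_\infty\le C\int|r'|\le Cs[r]^{1/2}.$ \qed

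\section*{Appendix B: Proof of Lemma \ref{lem:steklov}}

Write $\phi=cp+r$ with $c=c(\phi)\ge0.$ Since $\langle\phi,\phi\rangle_\partial=\langle p,p\rangle_\partial=m,$ the triangle inequality gives $|1-c|\le\|r\|_\infty.$ Hence $1-c^2\le2(1-c)\le2\|r\|_\infty.$ The function $p$ is admissible in the minimisation problem for $\phi,$ so Lemma \ref{lem:split} yields
\[
\sigma^2\tau^2c^2+s[r]=s[\phi]=m\mu^{(\tau)}\le s[p]=\sigma^2\tau^2.
\]
It follows that
\[
\|r\|_\infty^2\le Cs[r]\le C\sigma^2\tau^2(1-c^2)\le2C\sigma^2\tau^2\|r\|_\infty.
\]
Thus $\|\phi-p\|_\infty\le2\|r\|_\infty\le C\sigma^2\tau^2,$ and $0\le\sigma^2\tau^2-m\mu^{(\tau)}\le\sigma^2\tau^2(1-c^2)\le C\tau^4.$ \qed

\section*{Appendix C: Graphs with an arbitrary stiff component}

If $\G^\stiff$ is disconnected, then $\mu^{(0)}=0$ is a multiple eigenvalue of $B_0.$ This case is excluded in \cite{CEK}, where $\mu^{(\tau)}$ is taken to be simple.

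The second part of (H) cannot be dropped either. Take the vertex set $\mathbb Z,$ with soft edges from $i$ to $i+1$ and stiff edges from $i$ to $i+2,$ all of unit length, and let $a=1.$ Then $m=L=1$ and $\gamma=4.$ At $\tau=-\pi,$ the edgewise linear function with values $(-1)^i$ has Rayleigh quotient $3,$ so $z_1^\e\le3.$ On the other hand, \eqref{effective} corresponds to the form $\|w'\|_\soft^2+4\pi^2\e^{-2}|b|^2$ with $|w(0)|=|w(1)|=|b|.$ Its least eigenvalue tends to the Dirichlet eigenvalue $\pi^2.$

The proof of Section \ref{sec:main} gives the correct statement in all such cases. Let $S$ be a connected component of $\G^\stiff;$ it necessarily meets $\partial\G.$ Let $S_0$ be a component of its lift. The integers $i$ with $S_0+i\ell=S_0$ form a group $n\mathbb Z,$ $n\ge0.$ Assumption (H) says that there is only one $S$ and that $n\le1.$

Define $h,$ $\sigma,$ $\nu,$ $m,$ $L,$ $\psi,$ $\phi$ for each $S$ separately. If $n\le1,$ put $\theta=\tau$ and define $p$ as before. If $n\ge2,$ write $\tau=\theta+2\pi q/n$ with $q\in\mathbb Z$ and $|\theta|\le\pi/n,$ and set
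\[
p:=\exp(2\pi\I\, iq/n)\exp(\I\theta h)\qquad\text{on }S_0+i\ell.
\]
Then $p$ is $\tau$-quasiperiodic, $|p|=1$ and $p'=\I\theta h'p.$ In Appendix A, use a path from $x_0$ to $x_0+n\ell$ and the inequality $|\E^{\I n\tau}-1|=|\E^{\I n\theta}-1|\ge|\theta|.$ Appendices A and B then prove the estimates and identities of Lemmas \ref{lem:split} and \ref{lem:steklov} on $S,$ with $\theta$ in place of $\tau.$

Now impose the boundary conditions of \eqref{effective} on each set $S\cap\partial\G,$ with $\gamma t^2$ replaced by $\sigma^2\theta^2/(m\e^2).$ The space $H_\hm$ has one amplitude $b$ for each $S.$ The formulae \eqref{beq}--\eqref{small} hold on each $S,$ with $\theta/\e$ in place of $t,$ and the right-hand side of \eqref{identity} becomes a sum over $S.$ Therefore \eqref{resolvent} and Theorem \ref{thm:main} hold for this effective problem without assumption (H).

\section*{Appendix D: The need for eigenvalue clusters}

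Let $\G_\infty^\stiff$ be the real line, with period one and $a=1.$ In each period attach two pendant soft edges at $V_1=0$ and one at $V_2=1/3,$ all of length $\pi/2.$ Then (H) holds, and $\mu^{(\tau)}$ is simple for all $\tau.$ At $\tau=-\pi$ one has
\[
B_0=\frac32\begin{pmatrix}3&-1\\-1&3\end{pmatrix},\qquad \psi\parallel(1,1)^\top.
\]
On the three soft edges, an eigenfunction of either problem has the form $\alpha_i\cos k(\pi/2-x),$ $i=1,2,3,$ where $k^2$ is the eigenvalue. The boundary conditions in \eqref{effective} force $\alpha_1=\alpha_2=\alpha_3$ if $\cos(k\pi/2)\ne0,$ and $\alpha_1+\alpha_2+\alpha_3=0$ otherwise.

Let $u_\e$ be a normalised lowest eigenfunction of $A$ among the functions symmetric in the two edges at $V_1,$ so that $\alpha_1=\alpha_2.$ The test function $\sin x$ on the third edge shows that $k\le1.$ Hence $s[u_\e]\le\e^2,$ and $u_\e\to0$ uniformly on $\G^\stiff$ by Lemma \ref{lem:split}. Consequently $|\alpha|$ stays between two positive constants and $k\to1.$ By \eqref{stiff}, $\Lambda(\e^2k^2)\Gamma_0u_\e=\e^2\Gamma_1u_\e,$ where
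\[
\Gamma_0u_\e=\cos(k\pi/2)\,(\alpha_1,\alpha_3)^\top,\qquad\Gamma_1u_\e=k\sin(k\pi/2)\,(2\alpha_1,\alpha_3)^\top\ne0.
\]
By \eqref{DtN}, at any limit point of $\alpha$ the vectors $B_0(\alpha_1,\alpha_3)^\top$ and $(2\alpha_1,\alpha_3)^\top$ are parallel, that is,
\[
2\alpha_1^2-3\alpha_1\alpha_3-\alpha_3^2=0.
\]
No non-zero solution satisfies $\alpha_3=\alpha_1$ or $\alpha_3=-2\alpha_1.$ Thus $u_\e$ stays at a distance bounded away from zero from every single effective eigenspace, and the linear combinations in Theorem \ref{thm:main}(ii) are necessary for general graphs.

\end{document}
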